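\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\as}[1]{\langle #1\rangle}

\begin{document}

\title{Form domains which force ultracontractivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider symmetric Dirichlet forms on $\sigma$-finite measure spaces and determine when ultracontractivity follows from the form domain alone. All Dirichlet forms with a given domain are ultracontractive if and only if the isocapacitary function $\nu$ satisfies $v\log(1/v)=o(\nu(v))$ as $v\to0$ and $\int_0 dv/\nu(v)<\infty$. This condition is strictly weaker than the classical one via Nash inequalities. For every finite reversible Markov chain, we then compute, up to constants, the largest uniform and total variation mixing times among chains with a comparable form. We also show that arbitrarily small relative changes of the edge weights of a graph can destroy ultracontractivity.
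\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Upper bounds for heat kernels are usually derived from inequalities for the associated Dirichlet form. A main virtue of this approach is that such inequalities survive when the form is replaced by a comparable one. For bounds of sufficiently regular shape, the approach can be reversed, see \cite{CKS,Cou,Gri,Var}.

For ultracontractivity itself, that is, boundedness of the heat kernel without a prescribed rate, there has been a gap since the notion was introduced by Davies/Simon \cite{DS}. Ultracontractivity implies a family of logarithmic Sobolev inequalities, but these inequalities do not imply it. It follows from a Nash inequality whose rate passes an integral test \cite{Cou,Tom}, but it does not imply such an inequality. We refer to \cite{BCS,Dav} for discussion of the limits of these methods. This leaves the problem of deciding exactly when ultracontractivity can be deduced from knowledge of the form up to constants. In this paper, we solve this problem.

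We now describe the results, postponing precise definitions to Section~\ref{s:setup}. Let $Q$ be a Dirichlet form on $L^2(X,m)$ with domain $D$. Knowing $Q+\|\cdot\|_2^2$ up to constants is the same as knowing the set $D$. Thus, the properties in question are:
\begin{itemize}
\item[$(A)$] Every Dirichlet form with domain $D$ is ultracontractive.
\item[$(B)$] Every Dirichlet form with domain contained in $D$ is ultracontractive.
\end{itemize}
Let $\nu(v)$ be the infimum of the capacities of all sets of measure at least $v$ and consider the conditions:
\begin{itemize}
\item[$(L)$] $v\log(1/v)/\nu(v)\to0$ as $v\to0$.
\item[$(M)$] $\int_0^1 dv/\nu(v)<\infty$.
\end{itemize}
Our main result (Theorem~\ref{t:main}) states that
$$(A)\Longleftrightarrow(B)\Longleftrightarrow (L)\text{ and }(M).$$
No locality or regularity of $Q$ and no regularity of $\nu$ is assumed.

Sufficiency of $(L)$ and $(M)$ comes from an estimate on spectral subspaces (Section~\ref{s:analysis}). The main work is the necessity of $(M)$ (Section~\ref{s:potential}). If $(M)$ fails, there are smaller and smaller sets whose holding times have a divergent sum. The process of $Q$ need not visit these sets one after the other. We construct a form with the same domain whose process does.

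Both arguments are quantitative. In Section~\ref{s:mixing}, they give the best upper bounds on the mixing times of a finite reversible chain which are stable under comparison of forms. In Section~\ref{s:examples}, we see that $(L)$ and $(M)$ can hold when the Nash criterion fails. There, we also give a graph of bounded degree on which ultracontractivity is lost under an arbitrarily small relative change of the edge weights.

\medskip

Let us indicate the closest earlier work. The use of isocapacitary functions and truncations to bound solutions is due to Maz'ya \cite{Maz}. On manifolds of finite volume, Cianchi/Maz'ya \cite{CM} showed that $(M)$ implies boundedness of each eigenfunction and gave examples showing sharpness. Section~\ref{s:analysis} is based on this technique. Conditions of type $(L)$ are the known capacitary form of logarithmic Sobolev inequalities, see, e.g., \cite{BR}. The simplest criterion involving only the domain is $D\subseteq L^\infty$. It is treated for graphs in \cite{GHKLW} via the closed graph theorem, which we use in a similar way.

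For finite chains, Goel/Montenegro/Tetali \cite{GMT} bounded the uniform mixing time by the spectral profile and Kozma \cite{Koz} showed that this bound is not always sharp. Ding/Peres \cite{DP} and Hermon \cite{Her} constructed graphs whose total variation and uniform mixing times, respectively, are sensitive to bounded changes of the weights. In view of these examples, instability of ultracontractivity is to be expected. Our contribution is a criterion which is exact for each individual form. A characterization of uniform mixing by hitting times, which is necessarily not stable, was given by Hermon/Peres \cite{HP}.

\section{The framework: Forms, energy and capacity}\label{s:setup}

In this section, we fix notation and record a few facts on Dirichlet forms. For background we refer to \cite[Chapter~1]{FOT}.

\subsection{Dirichlet forms}
Let $X$ be a standard Borel space with a non-zero $\sigma$-finite measure $m$. All functions are real valued. A \emph{Dirichlet form} is a densely defined, closed, symmetric, non-negative form $Q$ on $L^2=L^2(X,m)$ which does not increase under normal contractions. We denote its domain by $D$ and its operator by $L$, and set
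$$Q_1=Q+\|\cdot\|_2^2,\qquad P_t=e^{-tL},\qquad G=(L+1)^{-1}.$$
The operators $P_t$ and $G$ preserve positivity and are contractions on $L^1$ and $L^\infty$. The space $D_b=D\cap L^\infty$ is an algebra which is dense in $D$. We call $Q$ \emph{ultracontractive} if $\|P_t\|_{2\to\infty}<\infty$ for all $t>0$. Objects belonging to another form $Q'$ carry a prime.

\begin{lemma}\label{l:closed}
If $Q,Q'$ are Dirichlet forms with $D'\subseteq D$, then $Q_1\le KQ_1'$ on $D'$ for some $K>0$.
\end{lemma}
\begin{proof}
Both domains are Hilbert spaces which embed continuously into $L^2$. Hence, the inclusion $D'\to D$ has a closed graph.
\end{proof}

\subsection{Energy as a sum over pairs}
The next lemma allows us to compute with $Q$ as if it came from a graph. We add a point to obtain $\widehat X=X\cup\{\partial\}$, extend functions in $D$ by $f(\partial)=0$ and write $\nabla f(x,y)=f(x)-f(y)$. Let $\mathcal V$ be the space of measurable functions on $\widehat X\times\widehat X$ whose modulus is bounded by a finite sum of functions $(\nabla f)^2$ with $f\in D$.

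\begin{lemma}\label{l:I}
There is a positive linear functional $\I$ on $\mathcal V$, invariant under exchanging the two variables, such that
$$Q(f,g)=\I(\nabla f\,\nabla g),\qquad f,g\in D.$$
It ignores $m$-null sets in either variable. If $P_t1=1$ for all $t$, it also ignores all pairs containing $\partial$.
\end{lemma}
\begin{proof}
Let $J_t$ be the symmetric measure on $\widehat X\times\widehat X$ given by $J_t(A\times B)=\as{1_A,P_t1_B}$ on $X\times X$ and by $(1-P_t1)m$ on each of $X\times\{\partial\}$ and $\{\partial\}\times X$. Then,
$$\frac1{2t}\int(\nabla f)^2\,dJ_t=\frac1t\as{f-P_tf,f},$$
which increases to $Q(f)$ as $t\downarrow0$. Thus, the sequence $\frac n2\int\Phi\,dJ_{1/n}$ is bounded for $\Phi\in\mathcal V$. Let $\I(\Phi)$ be its limit along a fixed free ultrafilter.
\end{proof}

We will only use finite additivity of $\I$. If $\eta:\R\to\R$ is non-decreasing and $1$-Lipschitz with $\eta(0)=0$, a pointwise comparison gives
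\begin{equation}\label{e:trunc}
Q(\eta(f))\le Q(f,\eta(f)),\qquad Q_1(\eta(f))\le Q_1(f,\eta(f)).
\end{equation}

\subsection{Capacity}
For measurable $A\subseteq X$ and $v>0$, we define
\begin{align*}
\capa(A)&=\inf\{Q_1(f): f\in D,\ f\ge1\text{ a.e. on }A\},\\
\nu(v)&=\inf\{\capa(A): m(A)\ge v\},
\end{align*}
with $\inf\emptyset=\infty$. We have $\capa(A)\ge m(A)$. The \emph{isocapacitary function} $\nu$ is non-decreasing, satisfies $\nu(v)\ge v$ and is finite for small $v$. If $f\ge1$ on $A$, then $m(A)\le\as{f,1_A}=Q_1(f,G1_A)$. Hence, sets of finite capacity satisfy
\begin{equation}\label{e:cap}
m(A)^2\le\capa(A)\as{1_A,G1_A}.
\end{equation}
For $0<r\le1$, we put
$$S(r)=\sup_{0<v\le r}\frac{v\log(1/v)}{\nu(v)},\qquad T(r)=\int_0^r\frac{dv}{\nu(v)}.$$
Both quantities are positive. Together, $(L)$ and $(M)$ say that they tend to $0$ with $r$. For $v_k=2^{-k}r$, monotonicity of $\nu$ yields
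\begin{equation}\label{e:dyadic}
T(r)\le\sum_{k\ge1}\frac{v_k}{\nu(v_k)}\le2T(r).
\end{equation}

\section{Analysis: Bounds on spectral subspaces}\label{s:analysis}

In this section, we bound the semigroup in terms of $S$ and $T$, and then bound $S$ in terms of the semigroup.

Let $H_\lambda$ be the spectral subspace of $L+1$ for the interval $[0,\lambda]$. For $f\in L^2$, let $f^*(v)=\inf\{s\ge0: m(|f|>s)\le v\}$ be the decreasing rearrangement. Then, $f^*(v)\le v^{-1/2}\|f\|_2$ and $m(|f|>f^*(v))\le v$. If $f^*(v)>0$, we also have $m(|f|\ge f^*(v))\ge v$.

\begin{proposition}\label{p:spectral}
Let $\lambda\ge1$ and $0<r\le1$. Assume $T(r)<\infty$ and $\nu(v)\ge16\lambda v$ for all $v\le r$. Then,
$$\|f\|_\infty\le3r^{-1/2}e^{12\lambda T(r)}\|f\|_2,\qquad f\in H_\lambda.$$
\end{proposition}
\begin{proof}
Let $U$ be the unit ball of $H_\lambda$ in $L^2$ and set
$$v_k=2^{-k}r,\qquad s_k=\sup_{f\in U}f^*(v_k),\qquad \beta_k=\sum_{j\ge1}2^{-j}s_{k+j}.$$
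The sequence $(s_k)$ is non-decreasing with $s_k\le v_k^{-1/2}$, so $s_k\le\beta_k\le3v_k^{-1/2}$. For $f\in U$ and $m(A)\le v_k$, we have
$$\int_A|f|\,dm\le\int_0^{v_k}f^*(v)\,dv\le v_k\beta_k.$$

Let $f\in U$ and suppose that $\delta=f^*(v_{k+1})-f^*(v_k)$ is positive. The function
\begin{equation}\label{e:g}
g=\operatorname{sgn}(f)\,\min\{(|f|-f^*(v_k))^+,\delta\}
\end{equation}
vanishes outside a set of measure at most $v_k$, and $|g|=\delta$ on a set of measure at least $v_{k+1}$. As $(L+1)f\in\lambda U$, we infer from \eqref{e:trunc} that
$$\delta^2\nu(v_{k+1})\le Q_1(g)\le\as{(L+1)f,g}\le\delta\lambda v_k\beta_k.$$
Hence, $s_{k+1}-s_k\le\varepsilon_k\beta_k$ with $\varepsilon_k=2\lambda v_{k+1}/\nu(v_{k+1})\le1/8$. This gives
\begin{equation}\label{e:beta}
\beta_{k+1}-\beta_k\le\sum_{j\ge1}2^{-j}\varepsilon_{k+j}\beta_{k+j}.
\end{equation}

\textit{Claim: $\beta_{k+j}\le(3/2)^j\beta_k$ for all $j,k\ge0$.}
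The sequence $(2/3)^i\beta_i$ tends to $0$, since $\sqrt2<3/2$. Let $i$ be the first index at which its maximum over $i\ge k$ is attained. If $i>k$, then $\beta_i>\frac32\beta_{i-1}$. On the other hand, \eqref{e:beta} gives
$$\beta_i-\beta_{i-1}\le\frac{\beta_i}8\sum_{j\ge1}2^{-j}\Big(\frac32\Big)^{j-1}=\frac{\beta_i}4,$$
that is, $\beta_i\le\frac43\beta_{i-1}$. So $i=k$, which is the claim.

\smallskip

Inserting the claim into \eqref{e:beta}, we obtain
$$\beta_{k+1}\le\beta_k\Big(1+\sum_{j\ge1}(3/4)^j\varepsilon_{k+j}\Big).$$
By \eqref{e:dyadic}, we have $\sum_k\varepsilon_k\le4\lambda T(r)$. Thus, $\beta_k\le\beta_0e^{12\lambda T(r)}$ for all $k$. As $\|f\|_\infty=\lim_k f^*(v_k)$, the statement follows.
\end{proof}

\begin{theorem}\label{t:upper}
Let $0<r\le1$ and assume that $\theta=8S(r)+12T(r)$ is finite. Then, for all integers $n\ge0$ and all $t>0$,
\begin{equation}\label{e:pieces}
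\|P_t1_{[n,n+1)}(L)\|_{2\to\infty}\le3r^{-1/2}e^{2\theta}e^{-n(t-\theta)}.
\end{equation}
In particular, $\|P_t\|_{2\to\infty}<\infty$ for $t>\theta$.
\end{theorem}
\begin{proof}
Let $\lambda=n+2$ and $r'=\min\{r,e^{-16\lambda S(r)}\}$. For $v\le r'$, we have $\nu(v)\ge v\log(1/v)/S(r)\ge16\lambda v$. The previous proposition, applied with $r'$, gives $\|f\|_\infty\le3r^{-1/2}e^{\lambda\theta}\|f\|_2$ on $H_\lambda$. The operator in \eqref{e:pieces} maps into $H_\lambda$ and has norm at most $e^{-nt}$ on $L^2$. This proves \eqref{e:pieces}. Summation over $n$ gives the last statement.
\end{proof}

The following converse is a version of the logarithmic Sobolev inequalities of \cite{DS}. We include the short proof.

\begin{proposition}\label{p:L}
If $N=\|P_t\|_{2\to\infty}<\infty$, then, for $0<v<1$,
$$\frac{v\log(1/v)}{\nu(v)}\le4t+N^2\sqrt v\,\log(1/v).$$
\end{proposition}
\begin{proof}
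Let $A$ have finite capacity and $m(A)\ge v$. By duality, $\|P_t1_A\|_2\le Nm(A)$. Splitting the spectrum of $L$ at $\lambda>0$ yields
$$\as{1_A,G1_A}\le m(A)/\lambda+e^{2\lambda t}N^2m(A)^2.$$
By \eqref{e:cap}, we get $1/\nu(v)\le1/(\lambda v)+N^2e^{2\lambda t}$. Now, take $\lambda=\log(1/v)/(4t)$.
\end{proof}

\section{Potential theory: Traps and a slow form}\label{s:potential}

In this section, we construct a form with domain $D$ whose process needs time of order $T(1)$ to leave the small sets of $X$. The letter $C$ stands for positive absolute constants, which may change from line to line.

\begin{theorem}\label{t:slow}
For every Dirichlet form $Q$, there are a Dirichlet form $Q'$ with domain $D$ and $Q'\le CQ_1$ and a function $0\le w\in L^2$ such that
$$\|w\|_\infty\ge T(1)/C-2\qquad\text{and}\qquad P_t'w\ge w-t\quad\text{for all }t>0.$$
If $m(X)=1$, $1\in D$ and $Q(1)=0$, then additionally $Q'(1)=0$, $Q\le CQ'$ and $\|w\|_2\le2$.
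\end{theorem}

The case $T(1)=\infty$ is included. The proof will be completed at the end of the section. We fix
$$M=10^4,\qquad R=4M^2.$$

\subsection{Traps}
We first select sets of rapidly decreasing capacity which account for a fixed fraction of $T(1)$.

\begin{lemma}\label{l:traps}
There is a non-empty, finite or infinite sequence of sets $B_0,B_1,\ldots$ of positive measure and numbers $c_k>0$, each a value of $\nu$ on $(0,1]$, with the following properties:
\begin{itemize}
\item[(a)] $\capa(B_k)\le2c_k$ and $c_{k+1}\le c_k/R$.
\item[(b)] The function $\varphi_k=c_k\,m(B_k)^{-1}G1_{B_k}$ satisfies $0\le\varphi_k\le16$ and $m(B_k\cap\{\varphi_k<1/8\})\le m(B_k)/4$.
\item[(c)] The numbers $t_k=m(B_k)/c_k$ satisfy $t_k\le2$ and $\sum_kt_k\ge T(1)/C$.
\end{itemize}
\end{lemma}
\begin{proof}
For $n\ge1$, let $v_n=2^{-n}$ and $\tau_n=v_n/\nu(v_n)\le1$. Call $n$ \emph{good} if $\tau_n>0$ and $\tau_{n+1}\le2\tau_n$. Good indices satisfy $\nu(v_{n+1})\ge\nu(v_n)/4$. Along a run of indices which are not good and have $\tau_n>0$, the values more than double. So, the run is followed by a good index whose value exceeds the sum over the run. By \eqref{e:dyadic}, the sum of $\tau_n$ over good $n$ is at least $T(1)/2$.

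Group the good indices according to the integer $j$ with $R^{-j-1}<\nu(v_n)\le R^{-j}$. The sum of the values in a group is at most $2R$ times the value at its smallest index. We keep the smallest index of each group with $j$ even, or of each group with $j$ odd, whichever gives the larger sum. This leaves indices $n_0<n_1<\ldots$ with $\sum_k\tau_{n_k}\ge T(1)/(8R)$. The numbers $c_k=\nu(v_{n_k})$ satisfy $c_{k+1}\le c_k/R$.

Fix $n=n_k$ and choose $A$ with $m(A)\ge v_n$ and $\capa(A)\le2c_k$. Let $h=G1_A$ and $s=8m(A)/c_k$. By \eqref{e:trunc}, we have $Q_1(\min\{h,s\})\le s\,m(A)$, so
$$\capa(\{h>s\})\le m(A)/s=c_k/8<\nu(v_{n+1}).$$
Thus, $m(h>s)<v_n/2$ and $B_k=A\cap\{h\le s\}$ has measure at least $m(A)/2$. This gives (a) and (c).

As $G1_{B_k}\le h$, the function $g=(G1_{B_k}-s)^+$ vanishes on $B_k$. Then, \eqref{e:trunc} gives $Q_1(g)\le\as{1_{B_k},g}=0$. Hence, $G1_{B_k}\le s$ and $\varphi_k\le16$. Finally, \eqref{e:cap} applied to $B=B_k\cap\{\varphi_k<1/8\}$ yields
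$$m(B)^2\le2c_k\as{1_B,G1_{B_k}}\le m(B)m(B_k)/4.$$
This proves (b).
\end{proof}

From now on, sums run over the indices of this sequence. If it is finite, we put $c_k=0$ beyond the last index. Define
$$F=1+\sum_kM^k\varphi_k,\qquad \sigma_k=\frac{M^kc_k}{m(B_k)}1_{B_k}m,\qquad\sigma=\sum_k\sigma_k,$$
with $F(\partial)=1$. From $Q_1(\varphi_k)\le16c_k$ we get $F-1\in D$ and $Q_1(F-1)^{1/2}\le8\sqrt{c_0}$. We fix a finite version of $F$ with $F\geq 1$. The measure $\sigma$ has mass at most $2c_0$ and
\begin{equation}\label{e:F}
\I(\nabla F\,\nabla g)=\int g\,d\sigma-\as{F-1,g},\qquad g\in D_b.
\end{equation}

We next show that
\begin{equation}\label{e:tail}
\sigma(F>40M^{k-1})\le4M^kc_k,\qquad k\ge1.
\end{equation}
Write $F=1+F^-+F^+$ and $\sigma=\sigma^-+\sigma^+$, where the minus sign collects the indices below $k$. Then, $F^-\le17M^{k-1}$ and $\sigma^+(X)\le2M^kc_k$. Symmetry of $G$ gives
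$$\int F^+d\sigma^-=\int F^-d\sigma^+\le17M^{k-1}\sigma^+(X).$$
On the set in \eqref{e:tail}, we have $F^+\ge22M^{k-1}$. So, its $\sigma^-$-measure is at most $\sigma^+(X)$ and \eqref{e:tail} follows.

We divide $\widehat X$ into the \emph{zones}
$$X_0=\{F\le80\},\qquad X_k=\{80M^{k-1}<F\le80M^k\},\quad k\ge1,$$
and define the \emph{traps}
$$Z_k=B_k\cap\{M^k/8\le F\le80M^k\}\subseteq X_k.$$
By \eqref{e:tail}, we have $\sigma_k(F>80M^k)\le4M^{k+1}c_{k+1}\le\sigma_k(X)/M$. Together with Lemma~\ref{l:traps}(b), this shows $m(Z_k)\ge m(B_k)/2$. We write $\mu_k(f)$ for the mean of $f$ over $Z_k$ with respect to $m$.

\subsection{A Hardy inequality}
For a pair $(x,y)$, we abbreviate $a=F(x)$, $a'=F(y)$ and set
$$\omega(x,y)=\frac{(a-a')^2}{a(a+a')}.$$
As $\omega\le(\nabla F)^2$, we can define positive linear functionals on the bounded measurable functions on $\widehat X$ by
$$\kappa(h)=\I\big(\omega(x,y)h(x)\big)+\int\frac hF\,d\sigma,\qquad\kappa_k(h)=\kappa(1_{X_k}h).$$
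Part (a) below is an instance of the familiar principle that supersolutions give Hardy inequalities, see, e.g., \cite{Fit}.

\begin{lemma}\label{l:kappa} The following assertions hold:
\begin{itemize}
\item[(a)] $\kappa(f^2)\le4Q_1(f)$ for $f\in D_b$.
\item[(b)] $\kappa(1_{X_k\cup X_{k+1}\cup\ldots})\le Cc_k$. In particular, $\kappa=\sum_k\kappa_k$.
\item[(c)] $c_k\mu_k(h)\le160\,\kappa_k(h)$ for bounded $h\ge0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The function $f^2/F$ belongs to $D_b$. With $p=f(x)$ and $p'=f(y)$, we have
$$\nabla F\,\nabla(f^2/F)=(p-p')^2-Y,\qquad Y=\frac{(a'p-ap')^2}{aa'}.$$
So, \eqref{e:F} gives $\I(Y)+\int f^2/F\,d\sigma\le Q_1(f)$. From $(a'-a)p=(a'p-ap')-a(p-p')$ we obtain $\omega p^2\le2Y+2(p-p')^2$. This proves (a).

(b) For $g=1-1/F$, we have $\nabla F\,\nabla g\ge\omega$. Hence, \eqref{e:F} gives $\kappa(1)\le2\sigma(X)\le4c_0$.

For $k\ge1$, let $s=80M^{k-1}$ and $g=(1-s/(2F))^+\in D_b$. Then, $\nabla F\,\nabla g\ge0$ everywhere. Let $a>s$. If $a'\ge s/2$, then $\nabla F\,\nabla g=s(a-a')^2/(2aa')\ge s\omega/2$. If $a'<s/2$, then $\nabla F\,\nabla g\ge s/4$ and $\omega\le1$. Therefore, by \eqref{e:F} and \eqref{e:tail},
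$$\kappa(1_{\{F>s\}})\le\frac5s\,\sigma(F>s/2)\le Mc_k.$$

(c) On $Z_k$, the density of $\sigma/F$ with respect to $m$ is at least $c_k/(80m(B_k))\ge c_k/(160m(Z_k))$.
\end{proof}

\subsection{The new form}
Let $\Gamma$ be the set of pairs with $1/2\le a/a'\le2$. Outside of $\Gamma$,
\begin{equation}\label{e:far}
\omega\ge\frac{|a-a'|}{3a}\ge\frac16.
\end{equation}
We delete the pairs outside of $\Gamma$, kill the process according to $\kappa$ and restart it in the preceding trap, in the spirit of the resurrection procedure of \cite{Mey}. The reverse jumps are added for symmetry. More precisely, with $k'=\max\{k-1,0\}$, we define on $D_b$
\begin{align*}
Q'(f)&=\I\big(1_\Gamma(\nabla f)^2\big)+\sum_k\kappa_k\Big(x\mapsto\mu_{k'}\big((f(x)-f)^2\big)\Big),\\
Q''(f)&=\I\big(1_\Gamma(\nabla f)^2\big)+\sum_k\Big(\kappa_k(f^2)+\kappa_k(1)\mu_{k'}(f^2)\Big).
\end{align*}
The auxiliary form $Q''$ describes the process up to its first new jump.

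\begin{lemma}\label{l:forms}
For $f\in D_b$, we have $Q'(f)\le2Q''(f)\le CQ_1(f)$ as well as
$$Q(f)\le24\,Q''(f),\qquad Q(f)\le C\big(Q'(f)+c_0\mu_0(f)^2\big).$$
In particular, $Q'$ and $Q''$ extend to Dirichlet forms with domain $D$.
\end{lemma}
\begin{proof}
Clearly, $Q'\le2Q''$. By Lemma~\ref{l:kappa},
$$\sum_k\kappa_k(1)\mu_{k'}(f^2)\le C\sum_kc_k\mu_k(f^2)\le C\kappa(f^2)\le CQ_1(f).$$
This gives the upper bound. By \eqref{e:far} and the symmetry of $\I$,
\begin{equation}\label{e:lower}
Q(f)\le\I\big(1_\Gamma(\nabla f)^2\big)+24\,\kappa(f^2)\le24\,Q''(f).
\end{equation}
Let $f_k=\mu_k(f)$ and $N=\sum_k\kappa_k((f-f_{k'})^2)$. Jensen's inequality gives $N\le Q'(f)$ and, with Lemma~\ref{l:kappa}(c),
$$\sum_{k\ge1}c_k(f_k-f_{k-1})^2\le160N.$$
We sum the inequalities $c_kf_k^2\le2c_k(f_k-f_{k-1})^2+\frac12c_{k-1}f_{k-1}^2$. As $f$ is bounded, all sums are finite and we obtain $\sum_kc_kf_k^2\le2c_0f_0^2+640N$. Thus,
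$$\kappa(f^2)\le2N+2\sum_k\kappa_k(1)f_{k'}^2\le C(N+c_0f_0^2).$$
Inserting this into the first inequality of \eqref{e:lower} gives the remaining estimate.

As $f_0^2\le\|f\|_2^2/m(Z_0)$, both $Q_1'$ and $Q_1''$ are equivalent to $Q_1$ on $D_b$. Hence, the forms extend by continuity to closed forms on $D$. Their definitions show that they do not increase under normal contractions on $D_b$. By density and lower semicontinuity, the same holds on $D$.
\end{proof}

\subsection{Crossing a zone}
Fix a smooth non-decreasing function $\chi$ which is $0$ on $(-\infty,1/16]$ and $1$ on $[1/8,\infty)$. For $k\ge1$, let $\chi_k=\chi(F/M^k)\in D_b$. This function vanishes on $X_j$ for $j<k$. It equals $1$ on $Z_k$ and on $X_j$ for $j>k$.

\begin{lemma}\label{l:drift}
For $k\ge1$ and $0\le g\in D_b$, we have $Q'(\chi_k,g)\le C\kappa_k(g)$.
\end{lemma}
\begin{proof}
By the values of $\chi_k$ just listed, only the $k$-th term of the sum defining $Q'(\chi_k,g)$ can be non-zero. It equals $\kappa_k(\chi_k(g-\mu_{k-1}(g)))\le\kappa_k(g)$.

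It remains to estimate $\I(1_\Gamma\nabla\chi_k\nabla g)$. Let $\psi(s)=\chi(s/M^k)$ and $h=\psi'(F)g\in D_b$. Note that $0\le\psi'(F)\le C1_{X_k}/F$. We have
$$1_\Gamma\nabla\chi_k\nabla g=\nabla F\,\nabla h+g(x)E(x,y)+g(y)E(y,x)$$
with
$$E(x,y)=1_\Gamma(x,y)\big(\psi(a)-\psi(a')\big)-\psi'(a)(a-a').$$

\textit{Claim: $|E(x,y)|\le C\omega(x,y)1_{X_k}(x)$.} Outside of $\Gamma$, this follows from \eqref{e:far}. On $\Gamma$, the term $E$ vanishes unless the interval between $a$ and $a'$ meets $[M^k/16,M^k/8]$. In that case, $a,a'\in[M^k/32,M^k/4]$, so $x\in X_k$. Taylor's formula then gives $|E|\le CM^{-2k}(a-a')^2\le C\omega$.

\smallskip

By the claim, \eqref{e:F} and the symmetry of $\I$, we conclude
$$\I(1_\Gamma\nabla\chi_k\nabla g)\le\int h\,d\sigma+C\,\I\big(\omega(x,y)1_{X_k}(x)g(x)\big)\le C\kappa_k(g).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:slow}]
The set $Z=\bigcup_kZ_k$ has measure at most $2\sum_kc_k<\infty$. Let $u=(L''+1)^{-1}1_Z$. Then, $u\in D_b$ and $0\le u\le1$. By Lemma~\ref{l:forms}, we have $\capa''(Z_k)\le C\capa(B_k)\le Cc_k$. So, \eqref{e:cap} for the form $Q''$ gives
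$$\mu_k(u)\ge\frac{\as{1_{Z_k},G''1_{Z_k}}}{m(Z_k)}\ge\frac{m(Z_k)}{\capa''(Z_k)}\ge\frac{t_k}C.$$
For $0\le g\in D_b$, it follows that
\begin{align*}
Q'(u,g)&=Q''(u,g)-\sum_k\big(\kappa_k(u)\mu_{k'}(g)+\kappa_k(g)\mu_{k'}(u)\big)\\
&\le\int_Zg\,dm-\frac1C\sum_{k\ge1}t_{k-1}\kappa_k(g).
\end{align*}
By Lemma~\ref{l:drift}, there is thus an absolute constant $\varepsilon\in(0,1]$ such that
$$w_n=u+\varepsilon\sum_{1\le k\le n}t_{k-1}\chi_k$$
satisfies $Q'(w_n,g)\le\int_Zg\,dm$ for all $0\le g\in D_b$. For $0\le f\in L^1\cap L^\infty$, we get
$$\as{w_n-P_t'w_n,f}=\int_0^tQ'(w_n,P_s'f)\,ds\le t\|f\|_1.$$
This means $P_t'w_n\ge w_n-t$.

From $\chi_k\le32M^{-k}(F-1)$ and $t_k\le2$ we obtain $\sum_kt_{k-1}\|\chi_k\|_2\le\sqrt{c_0}$. Hence, $w_n$ increases to some $w\in L^2$ with $P_t'w\ge w-t$. On $Z_n$, we have $w\ge\varepsilon\sum_{k<n}t_k$. Now, Lemma~\ref{l:traps}(c) gives the bound on $\|w\|_\infty$.

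Finally, assume $m(X)=1$, $1\in D$ and $Q(1)=0$. Then, $P_t1=1$, so $Q'(1)=0$ by Lemma~\ref{l:I}. Applying Lemma~\ref{l:forms} to $f-\mu_0(f)$ gives $Q\le CQ'$. Moreover, $c_0\le\capa(X)\le1$, whence $\|w\|_2\le2$.
\end{proof}

\section{Operator theory: The characterization}\label{s:main}

In this section, we combine the preceding results.

\begin{theorem}\label{t:main}
Let $Q$ be a Dirichlet form on $L^2(X,m)$ with domain $D$ and isocapacitary function $\nu$. Then, the following assertions are equivalent:
\begin{itemize}
\item[(i)] Every Dirichlet form on $L^2(X,m)$ with domain $D$ is ultracontractive.
\item[(ii)] Every Dirichlet form on $L^2(X,m)$ with domain contained in $D$ is ultracontractive.
\item[(iii)] $\displaystyle\lim_{v\to0}\frac{v\log(1/v)}{\nu(v)}=0$ and $\displaystyle\int_0^1\frac{dv}{\nu(v)}<\infty$.
\end{itemize}
If the integral diverges, there is a Dirichlet form with domain $D$ whose semigroup does not map $L^2$ into $L^\infty$ at any time.
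\end{theorem}
\begin{proof}
If $T(1)=\infty$, the function $w\in L^2$ of Theorem~\ref{t:slow} is unbounded, and so is $P_t'w\ge w-t$. This proves the last statement.

(iii)$\Longrightarrow$(ii): Let $D'\subseteq D$. Lemma~\ref{l:closed} gives $\nu'\ge\nu/K$ for some $K$. Hence, $S'(r)$ and $T'(r)$ tend to $0$ with $r$, and Theorem~\ref{t:upper} applies to every $t>0$.

(ii)$\Longrightarrow$(i): This is clear.

(i)$\Longrightarrow$(iii): The integral converges by the last statement. Proposition~\ref{p:L} shows that the upper limit of $v\log(1/v)/\nu(v)$ is at most $4t$ for every $t>0$.
\end{proof}

\textbf{Remarks.} (a) Any sufficient condition for ultracontractivity which is preserved under passage to an equivalent form norm implies (iii). In this sense, the criterion cannot be improved.

(b) The same proof shows that every Dirichlet form with domain $D$ has $\|P'_t\|_{2\to\infty}<\infty$ for \emph{some} $t$ if and only if $S(1)$ and $T(1)$ are finite.

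(c) Up to its values at jumps, $\nu^{-1/2}$ is the supremum of $f^*$ over all $f$ with $Q_1(f)\le1$. So, $(M)$ says that these rearrangements have a common majorant in $L^2(0,1)$, while $D\subseteq L^\infty$ says that they have a bounded one.

\section{Probability: Mixing times under comparison}\label{s:mixing}

In this section, $X$ is a finite set with at least two points, $m$ is a probability measure of full support and
\begin{equation}\label{e:graph}
Q(f)=\frac12\sum_{x,y\in X}b(x,y)(f(x)-f(y))^2
\end{equation}
for a connected graph with symmetric weights $b\ge0$. Such forms correspond to the irreducible continuous time chains which are reversible with respect to $m$.

Let $p_t(x,y)$ be the kernel of $P_t$ with respect to $m$. For $q\in\{1,\infty\}$, set
$$\tau_q(Q)=\inf\{t>0:\max_x\|p_t(x,\cdot)-1\|_q\le1/2\}.$$
These are the \emph{total variation} and the \emph{uniform mixing time}. If $\gamma$ is the spectral gap, testing with an eigenfunction gives $\tau_\infty\ge\tau_1\ge(\log2)/\gamma$. Let $S$ and $T$ denote $S(1)$ and $T(1)$, computed with $Q+\gamma\|\cdot\|_2^2$ in place of $Q_1$.

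\begin{theorem}\label{t:mixing}
There are absolute constants $C$ and $K_0$ such that
$$\tau_1(Q)\le CT,\qquad\tau_\infty(Q)\le C(S+T).$$
Moreover, if $K\ge K_0$ and $Q'$ runs through all forms \eqref{e:graph} on $(X,m)$ with $Q/K\le Q'\le KQ$, then
\begin{gather*}
T/C\le\sup_{Q'}\tau_1(Q')\le CKT,\\
(S+T)/C\le\sup_{Q'}\tau_\infty(Q')\le CK(S+T).
\end{gather*}
\end{theorem}
\begin{proof}
By scaling, we may assume $\gamma=1$. Then, $\nu\le1$ on $(0,1]$, so $T\ge1$.

\textit{Upper bounds.} Let $\theta=8S+12T$ and let $\Pi$ be the projection onto the constants. Summing \eqref{e:pieces} over $n\ge1$ gives $\|P_{4\theta}-\Pi\|_{2\to\infty}\le6e^{-\theta}<1/2$. By duality, $\tau_\infty\le8\theta$.

For $\tau_1$, we use a theorem of Aldous \cite{Ald}, see also \cite[Chapter~4]{AF}: $\tau_1$ is at most an absolute constant times the norm of $L^{-1}$ on the functions of mean zero in $L^\infty$. So, let $f$ have mean zero and $\|Lf\|_\infty\le1$. Then, $\|f\|_2\le1$. Take $v_k=2^{-k}$, $k\ge1$, and $\delta,g$ as in \eqref{e:g}. As $m(g\ne0)\le1/2$, the spectral gap gives $\|g\|_2^2\le2Q(g)$. Hence,
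$$\delta^2\nu(v_{k+1})\le3Q(g)\le3\as{Lf,g}\le3\delta v_k.$$
Summing over $k$ and using \eqref{e:dyadic}, we find $\|f\|_\infty\le f^*(1/2)+12T\le14T$.

Passing to $Q'$ increases $S$ and $T$ by a factor of at most $K$. This gives the upper bounds for the suprema.

\textit{Lower bounds.} Let $Q'$ and $w$ be as in Theorem~\ref{t:slow}. Since $Q'(1)=0$, this form is of type \eqref{e:graph}. Since $\gamma=1$, it satisfies $Q/K_0\le Q'\le K_0Q$ with an absolute constant $K_0$. Let $t=\tau_1(Q')$ and let $w$ attain its maximum at $x$. Then,
$$\|w\|_\infty-t\le P_t'w(x)\le\int w\,dm+\tfrac12\|w\|_\infty\le2+\tfrac12\|w\|_\infty.$$
Thus, $t\ge T/C-3$. As also $t\ge(\log2)/K_0$, we conclude $\tau_\infty(Q')\ge\tau_1(Q')\ge T/C$. Finally, Proposition~\ref{p:L} with $t=\tau_\infty(Q)$ and $N^2\le3/2$ gives $S\le4\tau_\infty(Q)+2\le7\tau_\infty(Q)$.
\end{proof}

\textbf{Remark.} Consider any upper bound for $\tau_\infty$ which changes by a bounded factor when $Q$ does, such as the spectral profile bound of \cite{GMT}. By the theorem, it is at least a constant multiple of $S+T$ for every chain.

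\section{Examples, edge weights and outlook}\label{s:examples}

In this section, we show that property $(A)$ lies strictly between the Nash criterion and ultracontractivity. We end with an open question.

\subsection{$(A)$ does not imply the Nash criterion}
The criterion of \cite{Cou,Tom} asks for a positive continuous function $\Theta$ with $\int^\infty ds/\Theta(s)<\infty$ such that $\Theta(\|f\|_2^2)\le Q_1(f)$ for all $f\in D$ with $0<\|f\|_1\le1$. The next example uses doubly exponential scales, as does Kozma's example \cite{Koz}.

\begin{example}
Let $X=\N$, $m_k=\exp(-2^k)$, $\lambda_k=k2^k$ and $Q(f)=\sum_k\lambda_km_kf(k)^2$ on its maximal domain. A set of measure at least $v$ contains a point of measure at least $v/2$, and $\lambda_km_k$ is decreasing. So, $\nu(v)\ge\lambda_km_k$ for $2m_{k+1}<v\le2m_k$. On this interval, $v\log(1/v)/\nu(v)\le2/k$ and the integral of $1/\nu$ is at most $2/\lambda_k$. Hence, $(L)$ and $(M)$ hold.

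On the other hand, testing a Nash inequality with multiples of $1_{\{k\}}$ gives $\Theta(s)\le(1+\lambda_k)s$ for $s\le1/m_k$. The integral of $1/\Theta$ over $[1/m_{k-1},1/m_k]$ is thus at least $2^{k-1}/(1+\lambda_k)$, and these numbers are not summable.
\end{example}

\subsection{Ultracontractivity does not imply $(A)$}
The form of Section~\ref{s:potential} has new jumps. Here, we give an example in which only the weights of existing edges change.

Let $X=\N_0^2$ with nearest neighbor edges. For $x=(i,j)$, write $|x|=i+j$ and $d(x)=|i-j|$. Let $q(0)=1$ and, for $x\ne0$, let $q(x)=|x|\log|x|$ if $d(x)=0$ and $q(x)=|x|^3$ otherwise. Given $0<\rho<1$, we use the finite measure $m(x)=\rho^{|x|}/q(x)$. For $\alpha>0$ and neighbors $x,y$ with $|y|=|x|-1$, set
$$b_\alpha(x,y)=b_\alpha(y,x)=\begin{cases}\alpha\rho^{|x|}&\text{if }d(y)>d(x),\\ \rho^{|x|}&\text{if }d(y)<d(x).\end{cases}$$
Let $Q^\alpha$ be the form \eqref{e:graph} on the square summable functions of finite energy. As the weights are summable, finitely supported functions are dense in its domain. It follows that functions $f$ of polynomial growth belong to the domain of $L$ and satisfy $Lf=q\,\A f$, where
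$$\A f(x)=\rho^{-|x|}\sum_yb_\alpha(x,y)(f(x)-f(y)).$$

\begin{theorem}
Let $1<\alpha\le2$ and let $\rho$ be sufficiently small, depending on $\alpha$. Then, $Q^\alpha$ is ultracontractive, while the semigroup of $Q^{1/\alpha}$ does not map $L^2$ into $L^\infty$ at any time. The weights satisfy $b_{1/\alpha}\le b_\alpha\le\alpha^2b_{1/\alpha}$.
\end{theorem}
\begin{proof}
In this proof, constants may depend on $\alpha$ and $\rho$. For both forms, the two neighbors of $x$ on level $|x|+1$ have total weight at most $4\rho$ in $\A$. A point off the axes and off the diagonal has two neighbors on level $|x|-1$, with values $d(x)\pm1$ of $d$.

\textit{The form $Q^{1/\alpha}$.} Choose $K$ with $K(1-1/\alpha)\ge3$ and let $\ell(x)=|x|-Kd(x)$. Off the axes and the diagonal, we have, for small $\rho$,
$$\A\ell\le(1-K)+(1+K)/\alpha+4\rho(K+1)\le-1/2.$$
On the axes, $\ell\le0$. Let $\Psi(s)=\log\log s$. Taylor's formula gives $\A(\Psi\circ\ell)=\Psi'(\ell)(\A\ell+o(1))$ as $\ell\to\infty$. Take $s_0$ large and $w=\Psi(\max\{\ell,s_0\})$. Where $\ell>s_0$, we have $\A w\le\A(\Psi\circ\ell)$, and elsewhere $\A w\le0$. Thus, $\A w\le0$ off the diagonal and $\A w\le C/q$ on it. So, $Lw\le C$ and $P_tw\ge w-Ct$. As $w\in L^2$ is unbounded, the assertion follows.

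\textit{The form $Q^\alpha$.} Let $z=\alpha^{-1/2}$ and $h_1=z^d$. The neighbors on the lower level contribute at least $(\sqrt\alpha-1)^2z^d$ to $\A h_1$ off the axes, and at least $-z^{|x|}$ on the axes. Hence, for small $\rho$, there is $c>0$ such that
$$\A h_1(x)\ge c1_{\{d=0\}}(x)-2z^{|x|},\qquad\A(-|\cdot|^{-2})(x)\ge|x|^{-3},\qquad|x|\ge2.$$
Let $n\ge2$ and $\Omega=\{|x|>n\}$. For a large $C$ independent of $n$, the non-negative function
$$h(x)=\frac{h_1(x)}{cn\log n}+C\big(n^{-2}-|x|^{-2}\big)^+$$
then satisfies $Lh\ge1$ on $\Omega$. Let $G_\Omega$ be the Green operator of $\Omega$ with Dirichlet condition on $X\setminus\Omega$. By the maximum principle, its norm on $L^\infty$ is at most $\|h\|_\infty\le C/(n\log n)$. By symmetry, the same bound holds on $L^2$.

For $f$ in the domain of $L$, the function $\mathcal Hf=f-G_\Omega Lf$ is the unique minimizer of $Q^\alpha$ among the functions agreeing with $f$ outside of $\Omega$. Therefore,
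$$\|\mathcal Hf\|_\infty\le\max_{|x|\le n}|f(x)|\le e^{Cn}\|f\|_2.$$
For large $\lambda$, we can choose $n=o(\lambda)$ with $\lambda\|h\|_\infty\le1/2$. For $f\in H_\lambda$, iteration gives $f=\sum_{j\ge0}G_\Omega^j\mathcal HL^jf$ in $L^2$, so $\|f\|_\infty\le2e^{Cn}\|f\|_2=e^{o(\lambda)}\|f\|_2$. Summing over spectral intervals as in Theorem~\ref{t:upper} proves ultracontractivity.
\end{proof}

\subsection{Outlook}
Theorem~\ref{t:main} concerns all Dirichlet forms with a given domain, and the form of Theorem~\ref{t:slow} is in general non-local even if $Q$ is local. For smaller classes of perturbations, $(L)$ and $(M)$ remain sufficient, but our argument does not give the necessity of $(M)$.

\begin{problem}
Which weighted graphs remain ultracontractive under every change of the existing edge weights by bounded factors?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ald} D. Aldous, Some inequalities for reversible Markov chains, J. London Math. Soc. (2) \textbf{25} (1982), 564--576.

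\bibitem{AF} D. Aldous, J. Fill, Reversible Markov chains and random walks on graphs, unfinished monograph, 2002.

\bibitem{BR} F. Barthe, C. Roberto, Sobolev inequalities for probability measures on the real line, Studia Math. \textbf{159} (2003), 481--497.

\bibitem{BCS} A. Bendikov, T. Coulhon, L. Saloff-Coste, Ultracontractivity and embedding into $L^\infty$, Math. Ann. \textbf{337} (2007), 817--853.

\bibitem{CKS} E. Carlen, S. Kusuoka, D. Stroock, Upper bounds for symmetric Markov transition functions, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{23} (1987), 245--287.

\bibitem{CM} A. Cianchi, V. Maz'ya, Bounds for eigenfunctions of the Laplacian on noncompact Riemannian manifolds, Amer. J. Math. \textbf{135} (2013), 579--635.

\bibitem{Cou} T. Coulhon, Ultracontractivity and Nash type inequalities, J. Funct. Anal. \textbf{141} (1996), 510--539.

\bibitem{Dav} E. B. Davies, Heat kernels and spectral theory, Cambridge University Press, Cambridge, 1989.

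\bibitem{DS} E. B. Davies, B. Simon, Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians, J. Funct. Anal. \textbf{59} (1984), 335--395.

\bibitem{DP} J. Ding, Y. Peres, Sensitivity of mixing times, Electron. Commun. Probab. \textbf{18} (2013), no. 88.

\bibitem{Fit} P. J. Fitzsimmons, Hardy's inequality for Dirichlet forms, J. Math. Anal. Appl. \textbf{250} (2000), 548--560.

\bibitem{FOT} M. Fukushima, Y. \=Oshima, M. Takeda, Dirichlet forms and symmetric Markov processes, de Gruyter, Berlin, 1994.

\bibitem{GHKLW} A. Georgakopoulos, S. Haeseler, M. Keller, D. Lenz, R. K. Wojciechowski, Graphs of finite measure, J. Math. Pures Appl. \textbf{103} (2015), 1093--1131.

\bibitem{GMT} S. Goel, R. Montenegro, P. Tetali, Mixing time bounds via the spectral profile, Electron. J. Probab. \textbf{11} (2006), 1--26.

\bibitem{Gri} A. Grigor'yan, Heat kernel upper bounds on a complete non-compact manifold, Rev. Mat. Iberoamericana \textbf{10} (1994), 395--452.

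\bibitem{Her} J. Hermon, On sensitivity of uniform mixing times, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{54} (2018), 234--248.

\bibitem{HP} J. Hermon, Y. Peres, A characterization of $L_2$ mixing and hypercontractivity via hitting times and maximal inequalities, Probab. Theory Related Fields \textbf{170} (2018), 769--800.

\bibitem{Koz} G. Kozma, On the precision of the spectral profile, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{3} (2007), 321--329.

\bibitem{Maz} V. Maz'ya, Sobolev spaces with applications to elliptic partial differential equations, second edition, Springer, Heidelberg, 2011.

\bibitem{Mey} P.-A. Meyer, Renaissance, recollements, m\'elanges, ralentissement de processus de Markov, Ann. Inst. Fourier \textbf{25} (1975), 465--497.

\bibitem{Tom} M. Tomisaki, Comparison theorems on Dirichlet norms and their applications, Forum Math. \textbf{2} (1990), 277--295.

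\bibitem{Var} N. Th. Varopoulos, Hardy--Littlewood theory for semigroups, J. Funct. Anal. \textbf{63} (1985), 240--260.

\end{thebibliography}
\end{document}
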